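\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,widest=iii,itemsep=2pt}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ve}{\varepsilon}

\title[A short proof of the Chern--Tang theorems]{A short proof of the
coefficient-vanishing theorems of Chern and Tang}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F27, 11B65}

\begin{document}

\begin{abstract}
Chern and Tang found eleven families of products and quotients of theta powers
whose coefficients vanish on an arithmetic progression. We prove all eleven by
keeping the argument of the theta functions independent of the base. Eight
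families then come from the fact that an antipalindromic Laurent series has
middle coefficient zero, and the other three from the identity $f(-1,x)=0$.
The same argument settles the conjecture that Chern and Tang posed at the end
of their paper.
\end{abstract}

\maketitle

\section{Introduction}

When an infinite product is expanded as $G(q)=\sum_n g_nq^n$, it sometimes
happens that a whole residue class of exponents is missing. The products in
this note are built from Ramanujan's theta function
\[
f(a,b):=\sum_{n\in\Z}a^{n(n+1)/2}b^{n(n-1)/2}\qquad(|ab|<1).
\]
Write $(x_1,\ldots,x_r;q)_\infty:=\prod_{i=1}^r\prod_{j\ge0}(1-x_iq^j)$.
The only $q$-series result that we quote is Jacobi's triple product identity
\cite[p.~35, Entry~19]{Ber},
\begin{equation}\label{eq:JTP}
f(a,b)=(-a,-b,ab;ab)_\infty .
\end{equation}

The subject goes back to Richmond and Szekeres \cite{RS}, who showed that
$(q,q^7;q^8)_\infty/(q^3,q^5;q^8)_\infty$ contains no power $q^{4n+2}$.
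Andrews and Bressoud \cite{AB} placed this example in an infinite family.
A second line of work began with Hirschhorn \cite{Hir}, who proved that the
powers $q^{5n+2}$ and $q^{5n+4}$ are absent from
\begin{equation}\label{eq:Hir}
(-q,-q^4;q^5)_\infty(q,q^9;q^{10})_\infty^3 .
\end{equation}
Further results of this kind are due to Tang \cite{Tan19,Tan23}, Baruah and
Kaur \cite{BK} and Mc Laughlin \cite{McL21}; see also Liu \cite{Liu}.
Recently Daniels, Huber, McLaughlin and Ye \cite{DHMY} treated products of two
quintuple products by means of sign-reversing involutions of $\Z^4$.

Chern and Tang \cite{CT} proved four general theorems in which the exponents of
the theta functions and the modulus all vary. They expand each theta power by
Mc Laughlin's extension \cite{McL19} of Schr\"oter's formula, using also the
quintuple product identity. They then parametrize the solutions of a linear
congruence, derive three cancelation criteria, and check the divisibility
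hypotheses of these criteria for each family. Our purpose is to give a direct
proof of the four theorems.

To state them, let $\ve,\eta\in\{1,-1\}$ and define the following functions of
$z$ and $p$:
\begin{equation}\label{eq:blocks}
\begin{aligned}
U_a&:=f(\ve z^a,\ve pz^{-a}),
&\qquad V_b&:=f(\eta z^b,\eta p^2z^{-b}),\\
W_b&:=f(\eta pz^b,\eta pz^{-b}),
&\qquad R&:=\frac{f(-z^2,-pz^{-2})}{f(\eta z,\eta pz^{-1})}.
\end{aligned}
\end{equation}
Let $\HH_M\big(\sum_n g_nq^n\big):=\sum_n g_{Mn}q^{Mn}$ be the huffing
operator. We say that $F(z,p)$ \emph{misses} $(M,s)$ if
\begin{equation}\label{eq:miss}
\HH_M\big(q^{-sk}F(q^k,q^{\mu M})\big)=0
\quad\text{for all integers $\mu\ge1$ and $k$ with $\gcd(k,M)=1$.}
\end{equation}
In the notation of \cite{CT}, we have $\ve=(-1)^\kappa$, $\eta=(-1)^\lambda$
and $\sigma=-sk$. The next four statements are Theorems 1.1--1.4 of that paper.
Throughout, $\ell,m\ge0$ are integers, and $\ve,\eta$ are arbitrary except where
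a condition is given.

\begin{theorem}\label{th:1}\leavevmode
\begin{enumerate}
\item $U_1^{2\ell}R^{2m+1}$ misses $(2\ell+6m+3,\ 2\ell+4m+2)$.
\item $U_2^{2\ell}R^{2m+1}$ misses $(8\ell+6m+3,\ 6\ell+4m+2)$.
\item If $\ve=-1$, then $U_2^{2\ell+1}R^{4m+2}$ misses
$(4\ell+6m+5,\ 2\ell+2m+2)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:2}\leavevmode
\begin{enumerate}
\item If $\ve\eta=-1$, then $U_1^{2\ell+1}W_1^{2m+1}$ misses
$(4\ell+2m+3,\ 3\ell+m+2)$.
\item If $\eta=-1$, then $U_1^{2\ell+1}W_2^{2m+1}$ misses
$(2\ell+4m+3,\ 2\ell+2m+2)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:3}\leavevmode
\begin{enumerate}
\item If $\ve\eta=-1$, then $U_1^{2\ell+1}V_1^{2m+1}$ misses
$(4\ell+2m+3,\ \ell+m+1)$.
\item If $\eta=-1$, then $U_1^{2\ell+1}V_4^{2m+1}$ misses
$(2\ell+16m+9,\ 2\ell+12m+7)$.
\item If $\ve=-1$, then $U_2^{2\ell+1}V_1^{2m+1}$ misses
$(16\ell+2m+9,\ 10\ell+2m+6)$.
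\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:4}\leavevmode
\begin{enumerate}
\item If $\gcd(2\ell+1,2m+1)=1$ and $\ve\eta=-1$, then
$U_{2m+1}^{2\ell+1}V_{2\ell+1}^{2m+1}$ misses
$\big(2\ell+4m+3,\ -2(2m+1)^2\big)$.
\item If $\gcd(2\ell+1,2m+2)=1$ and $\ve=-1$, then
$U_{2m+2}^{2\ell+1}V_{2\ell+1}^{2m+2}$ misses
$\big(2\ell+4m+5,\ -2(2m+2)^2\big)$.
\item If $\gcd(2\ell+2,2m+1)=1$ and $\eta=-1$, then
$U_{2m+1}^{2\ell+2}V_{4\ell+4}^{2m+1}$ misses
$\big(4\ell+2m+5,\ -3(2\ell+2)^2\big)$.
\end{enumerate}
\end{theorem}

The relations for infinite products listed in \cite[Corollary~1.5]{CT} are
contained in the following consequence.

\begin{corollary}\label{cor}
Theorems \ref{th:1}--\ref{th:4} remain true if every theta function $f(x,y)$
in \eqref{eq:blocks} is replaced by $(-x,-y;xy)_\infty$.
\end{corollary}

Chern and Tang also conjectured a companion to Theorem~\ref{th:1}(iii), for
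which their divisibility hypotheses fail \cite[Section~7]{CT}. Our proof covers
it with no extra work.

\begin{theorem}\label{th:conj}
If $\ve=-1$, then $U_2^{2\ell+1}R^{4m+4}$ misses $(4\ell+6m+8,\ 2\ell+2m+3)$.
\end{theorem}

\section{Outline}

We postpone the substitution $(z,p)=(q^k,q^{\mu M})$ and prove that the powers
$z^{Mn+s}$ are already absent from $F(z,p)$. This removes $k$ and $\mu$ from
the problem.

Consider, for example, $F=U_1V_1^3$ with $\ve=1$ and $\eta=-1$, which
corresponds to \eqref{eq:Hir}. At $p=0$ it equals
\[
(1+z)(1-z)^3=1-2z+2z^3-z^4 .
\]
Reversing the coefficients changes their signs, so the middle one is zero.
This symmetry survives for $p\ne0$, and there is then one such symmetry for
each integer $n$:
\[
F(p^{-2n}z,p)=-z^{10n+4}F(p^{-2n}/z,p).
\]
Hence the coefficient of $z^{5n+2}$ is zero. A symmetry of this kind can be
checked one factor at a time, so no power needs to be expanded. This proves
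Theorems \ref{th:1}--\ref{th:3} (called Type~I in \cite{CT}) and
Theorem~\ref{th:conj}. In Theorem~\ref{th:4} (Type~II), the coefficient of
$z^{Mn+s}$ is a sum over the integer points of one line, and this sum is a
multiple of $f(-1,x)=0$.

The ingredients are classical. The transformations of $f$ that we use are in
Ramanujan's Entry~18 \cite[p.~34]{Ber}. The reflection argument is the one
that forces the components $h_0$ and $h_m$ of a Jacobi form of odd weight and
index $m$ to vanish \cite[\S5]{EZ}. The symmetry of the coefficients of a
single theta power, and their recurrence \eqref{eq:shift}, are recorded by
Sauloy and Zhang \cite[\S1.3]{SZ}. That symmetry also underlies the pairing of
terms in \cite{CT}, and the proof of Type~II in \cite{CT} likewise ends with
$f(-1,x)=0$. What shortens the proof here is that these facts are applied to
the whole product before $z$ is specialized. We have not had access to the text
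of \cite{Liu}, and claim no priority over it for any case it treats.

\section{Theta products with a free variable}

\subsection{Specialization}

The functions $U_a$, $V_b$ and $W_b$ are holomorphic on
$\Omega:=\{(z,p)\in\mathbb{C}^2:z\ne0,\ |p|<1\}$. So is $R$. Indeed,
separating the even and odd powers of $p$ gives
\[
(z^2,p/z^2;p)_\infty=(z,-z,p/z,-p/z;p)_\infty\,(pz^2,p/z^2;p^2)_\infty,
\]
and hence, by \eqref{eq:JTP},
\[
R=(\eta z,\eta p/z;p)_\infty\,(pz^2,p/z^2;p^2)_\infty .
\]
Thus every product $F$ in our theorems is holomorphic on $\Omega$. We write
$[z^j]F$ for its $j$th Laurent coefficient in $z$.

\begin{lemma}\label{le:special}
Let $F$ be holomorphic on $\Omega$. If $[z^{Mn+s}]F=0$ for all $n\in\Z$ and
all real $p\in(0,1)$, then $F$ misses $(M,s)$.
\end{lemma}

\begin{proof}
Each $c_j(p):=[z^j]F$ is holomorphic for $|p|<1$, so $c_j$ is identically zero
when $j\equiv s\pmod M$. The operator $\HH_M$ averages over the substitutions
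$q\mapsto\zeta q$ with $\zeta^M=1$. Since $\gcd(k,M)=1$, we get for $0<|q|<1$
\[
\HH_M\Big(\sum_{j\in\Z}c_j(q^{\mu M})\,q^{k(j-s)}\Big)
=\sum_{j\equiv s\ (\mathrm{mod}\ M)}c_j(q^{\mu M})\,q^{k(j-s)}=0 .\qedhere
\]
\end{proof}

From now on we fix $p\in(0,1)$ and regard all functions as functions of $z$
alone. Put
\[
\theta(x;Q):=f(x,Q/x)=\sum_{j\in\Z}Q^{\binom j2}x^j,
\]
so that
\[
U_a=\theta(\ve z^a;p),\qquad V_b=\theta(\eta z^b;p^2),\qquad
W_b=\theta(\eta pz^b;p^2),\qquad R=\frac{\theta(-z^2;p)}{\theta(\eta z;p)}.
\]

\subsection{Cancelation by reflection}

Let $t\in\mathbb{R}$, $d\in\Z$ and $\delta\in\{1,-1\}$. We say that $G(z)$ has
\emph{symmetry $(d,\delta)$ at $t$} if
\begin{equation}\label{eq:sym}
G(p^{-t}z)=\delta z^d\,G(p^{-t}/z).
\end{equation}
If $G_1$ and $G_2$ have symmetries $(d_1,\delta_1)$ and $(d_2,\delta_2)$ at the
same $t$, then for all integers $e_1,e_2$,
\begin{equation}\label{eq:mult}
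G_1^{e_1}G_2^{e_2}\quad\text{has symmetry}\quad
(e_1d_1+e_2d_2,\ \delta_1^{e_1}\delta_2^{e_2})\quad\text{at }t.
\end{equation}

\begin{lemma}\label{le:middle}
Let $N\in\Z$. If $G$ is holomorphic for $z\ne0$ and has symmetry $(2N,-1)$ at
some $t$, then $[z^N]G=0$.
\end{lemma}

\begin{proof}
Comparing the coefficients of $z^N$ in \eqref{eq:sym} gives
$p^{-tN}[z^N]G=-p^{-tN}[z^N]G$.
\end{proof}

\begin{lemma}\label{le:blocks}
The functions \eqref{eq:blocks} have the following symmetries at $t$:
\[
\begin{aligned}
U_a&:\ \big(a(2at+1),\ \ve^{2at+1}\big)&&\text{if }2t\in\Z,
&\qquad V_b&:\ \big(b(bt+1),\ \eta^{bt+1}\big)&&\text{if }bt\in\Z,\\
R&:\ \big(6t+1,\ -\eta^{2t+1}\big)&&\text{if }2t\in\Z,
&\qquad W_b&:\ \big(b^2t,\ \eta^{bt}\big)&&\text{if }bt\in\Z.
\end{aligned}
\]
\end{lemma}

\begin{proof}
For $e\in\Z$ and $0<Q<1$, the change of index $j\mapsto e-j$ shows that
\[
\theta\big(Q^{(1-e)/2}x;Q\big)=\sum_{j\in\Z}Q^{j(j-e)/2}x^j
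=x^e\,\theta\big(Q^{(1-e)/2}/x;Q\big).
\]
The claims for $U_a$, $V_b$ and $W_b$ are the cases
\[
(x,Q,e)=(\ve z^a,\,p,\,2at+1),\qquad(\eta z^b,\,p^2,\,bt+1),\qquad
(\eta z^b,\,p^2,\,bt).
\]
By the first case, the numerator of $R$ has symmetry $(8t+2,-1)$ and its
denominator has symmetry $(2t+1,\eta^{2t+1})$. Now apply \eqref{eq:mult}.
\end{proof}

\subsection{Cancelation along a line}

\begin{lemma}\label{le:line}
Let $a,L,u$ be positive integers and put $b=uL$. Suppose that $\gcd(a,b)=1$ and
$\ve^b\eta^a=-1$. If the integers $i,j$ satisfy
\begin{equation}\label{eq:ij}
2j=ui+L\binom u2+2a,
\end{equation}
then $[z^{ai+bj}]\,U_a^LV_b^a=0$.
\end{lemma}

\begin{proof}
Let
\[
C_L(i;Q):=[x^i]\,\theta(x;Q)^L
=\sum_{n_1+\cdots+n_L=i}Q^{\binom{n_1}2+\cdots+\binom{n_L}2}.
\]
Adding an integer $h$ to each of $n_1,\ldots,n_L$ gives
\begin{equation}\label{eq:shift}
C_L(i+Lh;Q)=Q^{ih+L\binom h2}\,C_L(i;Q).
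\end{equation}
As $\gcd(a,b)=1$, the integer solutions of $ai'+bj'=ai+bj$ are
$(i',j')=(i+bh,\,j-ah)$ with $h\in\Z$. We multiply the absolutely convergent
Laurent series of $U_a^L$ and $V_b^a$, and apply \eqref{eq:shift} to both
factors:
\begin{align*}
[z^{ai+bj}]\,U_a^LV_b^a
&=\sum_{h\in\Z}\ve^{i+bh}\eta^{j-ah}\,C_L(i+Luh;p)\,C_a(j-ah;p^2)\\
&=\ve^i\eta^j\,C_L(i;p)\,C_a(j;p^2)
\sum_{h\in\Z}(-1)^h\,p^{\,iuh+L\binom{uh}2-2jh+2a\binom{-h}2}.
\end{align*}
Since $\binom{uh}2=u^2\binom h2+\binom u2h$ and $\binom{-h}2=\binom h2+h$,
condition \eqref{eq:ij} reduces the last exponent to $(u^2L+2a)\binom h2$.
The terms indexed by $h$ and $1-h$ therefore cancel.
\end{proof}

\section{Proofs of the vanishing results}

In each case let $F$ be the product and $(M,s)$ the pair named in the
statement. By Lemma~\ref{le:special}, it suffices to show that
$[z^{Mn+s}]F=0$ for every $n\in\Z$.

\subsection{Type I --- Theorems \ref{th:1}--\ref{th:3} and \ref{th:conj}}

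Fix $n\in\Z$. Each $F$ has the form $G_1^{e_1}G_2^{e_2}$, where $G_1$ and $G_2$
are among the functions \eqref{eq:blocks}. The table below gives a value of
$t$, the symmetries of $G_1$ and $G_2$ at $t$ from Lemma~\ref{le:blocks}, and
the symmetry $(d,\delta)$ of $F$ that follows from \eqref{eq:mult}.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.45}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{llcllcl}
\hline
Theorem & $F$ & $t$ & $(d_1,\delta_1)$ & $(d_2,\delta_2)$ & $\delta$
& $d/2=(e_1d_1+e_2d_2)/2$\\
\hline
\ref{th:1}(i) & $U_1^{2\ell}R^{2m+1}$ & $n+\frac12$
& $(2n+2,1)$ & $(6n+4,-1)$ & $-1$ & $(2\ell+6m+3)n+2\ell+4m+2$\\
\ref{th:1}(ii) & $U_2^{2\ell}R^{2m+1}$ & $n+\frac12$
& $(8n+6,\ve)$ & $(6n+4,-1)$ & $-1$ & $(8\ell+6m+3)n+6\ell+4m+2$\\
\ref{th:1}(iii) & $U_2^{2\ell+1}R^{4m+2}$ & $n/2$
& $(4n+2,\ve)$ & $(3n+1,-\eta^{n+1})$ & $\ve$ & $(4\ell+6m+5)n+2\ell+2m+2$\\
\ref{th:2}(i) & $U_1^{2\ell+1}W_1^{2m+1}$ & $2n+1$
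& $(4n+3,\ve)$ & $(2n+1,\eta)$ & $\ve\eta$ & $(4\ell+2m+3)n+3\ell+m+2$\\
\ref{th:2}(ii) & $U_1^{2\ell+1}W_2^{2m+1}$ & $n+\frac12$
& $(2n+2,1)$ & $(4n+2,\eta)$ & $\eta$ & $(2\ell+4m+3)n+2\ell+2m+2$\\
\ref{th:3}(i) & $U_1^{2\ell+1}V_1^{2m+1}$ & $2n$
& $(4n+1,\ve)$ & $(2n+1,\eta)$ & $\ve\eta$ & $(4\ell+2m+3)n+\ell+m+1$\\
\ref{th:3}(ii) & $U_1^{2\ell+1}V_4^{2m+1}$ & $n+\frac12$
& $(2n+2,1)$ & $(16n+12,\eta)$ & $\eta$ & $(2\ell+16m+9)n+2\ell+12m+7$\\
\ref{th:3}(iii) & $U_2^{2\ell+1}V_1^{2m+1}$ & $2n+1$
& $(16n+10,\ve)$ & $(2n+2,1)$ & $\ve$ & $(16\ell+2m+9)n+10\ell+2m+6$\\
\ref{th:conj} & $U_2^{2\ell+1}R^{4m+4}$ & $n/2$
& $(4n+2,\ve)$ & $(3n+1,-\eta^{n+1})$ & $\ve$ & $(4\ell+6m+8)n+2\ell+2m+3$\\
\hline
\end{tabular}
\end{center}

\medskip
In every row $d/2=Mn+s$, and $\delta=-1$ under the hypothesis of the theorem.
Lemma~\ref{le:middle} gives $[z^{Mn+s}]F=0$. \qed

\subsection{Type II --- Theorem \ref{th:4}}

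In parts (i), (ii) and (iii) we take, respectively,
\[
(a,L,u)=(2m+1,\,2\ell+1,\,1),\qquad(2m+2,\,2\ell+1,\,1),\qquad
(2m+1,\,2\ell+2,\,2),
\]
and put $b=uL$. Then $F=U_a^LV_b^a$, and the hypotheses of the theorem give
$\gcd(a,b)=1$ and $\ve^b\eta^a=-1$. Let $j$ be any integer.

In parts (i) and (ii) we have $M=2a+b$ and $s=-2a^2$. The integer $i=2j-2a$
satisfies \eqref{eq:ij}, and
\[
ai+bj=Mj+s.
\]
In part (iii) we have $M=a+2L$ and $s=-3L^2$, with $L$ even. The integer
$i=j-a-L/2$ satisfies \eqref{eq:ij}, and
\[
ai+bj=M\big(j-a+\tfrac32L\big)+s.
\]
In both cases $ai+bj$ runs through the whole class $s$ modulo $M$ as $j$ runs
through $\Z$, so Lemma~\ref{le:line} finishes the proof. \qed

\subsection{Infinite products --- Corollary \ref{cor}}

By \eqref{eq:JTP}, the replacement multiplies $F$ by powers of $(p;p)_\infty$
and $(p^2;p^2)_\infty$. These do not involve $z$, so the coefficients of
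$z^{Mn+s}$ are still zero and Lemma~\ref{le:special} applies. \qed

\medskip
The eleven relations of \cite[Corollary~1.5]{CT} correspond, in order, to the
eleven parts of Theorems \ref{th:1}--\ref{th:4}. For the first, take $\ve=\eta$
in Theorem~\ref{th:1}(i) and replace $\ell$ by $\ell+m+1$, so that
$F=\theta(\eta z;p)^{2\ell+1}\theta(-z^2;p)^{2m+1}$. For the second, take
$\ve=-1$ in Theorem~\ref{th:1}(ii). The other nine need no change of
parameters.

\section{Conclusion}

The reflection argument applies to any number of factors, and it shows which
parity conditions matter. For instance, $U_1$ has symmetry $(2n+2,1)$ at
$t=n+\frac12$, so the parity of its exponent plays no role in
Theorems \ref{th:1}(i), \ref{th:2}(ii) and \ref{th:3}(ii). The same three rows
of the table show that, for every integer $L\ge0$,
\begin{align*}
U_1^LR^{2m+1}&\quad\text{misses}\quad(L+6m+3,\ L+4m+2),\\
U_1^LW_2^{2m+1}&\quad\text{misses}\quad(L+4m+2,\ L+2m+1)
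\quad\text{if }\eta=-1,\\
U_1^LV_4^{2m+1}&\quad\text{misses}\quad(L+16m+8,\ L+12m+6)
\quad\text{if }\eta=-1.
\end{align*}

The argument does need a single Laurent expansion that is valid for all
$z\ne0$. This holds for $R$ because its numerator cancels every zero of its
denominator. The two-variable quotients behind the results of \cite{RS,AB} have
poles, so those results, which lie outside the framework of \cite{CT}, are not
covered here either.

\end{document}
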